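# Sharp Berry–Esseen bounds for Ising ferromagnets in arbitrary external fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider any finite Ising ferromagnet whose zero-field susceptibility is at most $\chi$, in any real external field. We prove that the standardised magnetisation of any set of sites is within Kolmogorov distance $17\chi^{3/2}/B$ of the Gaussian, where $B$ is its standard deviation. This is optimal up to an absolute constant for every $\chi>1$. We also find the exact leading term of the distance. On $\mathbb Z^d$ with $d\ge5$ we obtain a rate that is uniform up to and including the critical point. The main step is a sharp zero-free region for the partition function, for which the Curie–Weiss model is extremal.

## 1. Introduction

### 1.1 Setting

Let $V$ be finite, and let $J_{vw}=J_{wv}\ge0$ with $J_{vv}=0$. For $h\in\mathbb C^V$ put
$$Z(h)=\sum_{\sigma\in\{\pm1\}^V}\exp\Big(\tfrac12\sum_{v,w}J_{vw}\sigma_v\sigma_w+\sum_vh_v\sigma_v\Big).$$
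For a real field $g$, write $\langle\cdot\rangle_g$ for the Gibbs expectation. Boundary conditions are special cases of fields. Throughout, $\chi$ is any number satisfying
$$\chi\ \ge\ \max_v\sum_w\langle\sigma_v\sigma_w\rangle_0 . \tag{1}$$
In particular $\chi\ge1$.

For nonzero $a\in\mathbb R^V$, consider $X=\sum_va_v\sigma_v$ under $\langle\cdot\rangle_g$. Let $\kappa_k$ be its cumulants, and put
$$B^2=\operatorname{Var}X,\qquad W=\frac{X-\mathbb EX}{B},\qquad d_K(X)=\sup_x|\mathbb P(W\le x)-\Phi(x)|.$$
Here $\Phi$ is the standard normal distribution function, with density $\varphi$. Write $S_\Lambda=\sum_{v\in\Lambda}\sigma_v$. For the nearest-neighbour model on $\mathbb Z^d$, let $\chi_\beta$ be the infinite-volume susceptibility, with $\chi_{\beta_c}=\infty$.

### 1.2 Previous results

Garoni and Perez [GP, Theorem 1.1] treat the nearest-neighbour model on $\mathbb Z^d$ at fixed $\beta<\beta_c$, with any boundary condition and no bulk field. They prove
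$$c(\beta,d)\,|\Lambda|^{-1/2}\le d_K(S_\Lambda)\le C(\beta,d)\,|\Lambda|^{-1/2}. \tag{2}$$
Liu, Shao, Xie and Xu [LSXX] obtain the same rate, also in Wasserstein distance, for all summable translation-invariant ferromagnetic interactions. They work at fixed $\beta<\beta_c$ and zero field, with free or periodic boundary conditions. Neither theorem determines the size of its constant or reaches $\beta_c$. At $\beta_c$ in high dimensions, the variance and the Gaussian limit under free boundary conditions are studied in [CJN].

A zero-free strip for the moment generating function implies a Berry–Esseen bound. This is due to Michelen and Sahasrabudhe [MS], with a simpler and more general proof by Eremenko and Fryntov [EF].

On $\mathbb Z^d$ with $\beta<\beta_c$, a zero-free region of unspecified size is known [O, JN]. It extends to arbitrary real fields by [DSS] and complete analyticity, as explained in [BCS]. See [PR, SS] for related results on other graphs. Borgnia, Chung and Shapiro [BCS] determine the order of the zero-field Lee–Yang gap on $\mathbb Z^2$, and give a conditional bound in higher dimensions.

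### 1.3 New results

**Theorem 1.** Let $J\ge0$, $g\in\mathbb R^V$ and $a\ne0$ be arbitrary, and set $\varepsilon=\chi^{3/2}\|a\|_\infty/B$.

1. If all $a_v\ge0$, then $d_K(X)\le17\varepsilon$. In general, $d_K(X)\le66\varepsilon$.
2. There are absolute constants $c,C>0$ such that
$$\left|\frac{\mathbb P(W>x)}{1-\Phi(x)}-1\right|\le C(1+x^3)\varepsilon\qquad\text{whenever }x\ge0\text{ and }(1+x^3)\varepsilon\le c.$$
The 1-Wasserstein distance between $W$ and the standard Gaussian is at most $C\varepsilon$.
3. For every $\chi>1$ there is a sequence of ferromagnets satisfying (1), with $a=\mathbf 1$ and a constant field, along which $\varepsilon\to0$ and $d_K(X)\ge\varepsilon/24$.

There is no assumption on the degrees, range or geometry of the interaction, or on the size or signs of the field. In the setting of (2), one may take $\chi=\chi_\beta$, and $B^2\ge|\Lambda|/\cosh^2(2d\beta)$ [GP, Proposition 3.3]. Thus (2) holds with
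$$C(\beta,d)=17\cosh(2d\beta)\,\chi_\beta^{3/2}.$$

The next theorem closes the gap between the two sides of (2). It extends Esseen's formula for independent lattice variables [E].

**Theorem 2.** Suppose that $|g_v|+\sum_wJ_{vw}\le D$ for all $v$ in a nonempty set $\Lambda\subseteq V$, and let $X=S_\Lambda$. Then
$$\left|d_K(X)-\frac1{\sqrt{2\pi}\,B}\Big(1+\frac{|\kappa_3|}{6B^2}\Big)\right|\le C_D\,\frac{\chi^3}{|\Lambda|},$$
where $C_D$ depends only on $D$.

This covers every boundary condition in (2), with $D=2d\beta$. For free or periodic boundary conditions $\kappa_3=0$, so the leading term is $(2\pi\operatorname{Var}S_\Lambda)^{-1/2}$.

The exponent $3/2$ is what allows us to reach the critical point in every dimension above four.

**Theorem 3.** Let $d\ge5$. Consider the nearest-neighbour model on $\Lambda_n=[-n/2,n/2)^d\cap\mathbb Z^d$ with coupling $\beta\in[0,\beta_c]$, boundary condition $\xi\in\{-1,0,1\}^{\mathbb Z^d}$, and an additional constant field $t$. Put $S=S_{\Lambda_n}$ and $\ell=\min(\sqrt{\chi_\beta},n)$.

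There are positive constants $A,c,C,n_0$, depending only on $d$, such that for $n\ge n_0$ and $|t|\le A\ell^{-3}$,
$$c\,n^d\ell^2\le\operatorname{Var}S\le C\,n^d\ell^2,\qquad d_K(S)\le C\,\ell^2n^{-d/2}.$$
For every such $\beta,n,\xi$ there is also a $t\in[0,A\ell^{-3}]$ with $d_K(S)\ge c\,\ell^2n^{-d/2}$.

In particular, at $\beta=\beta_c$ and $t=0$ we have $d_K(S)\le Cn^{-(d-4)/2}$ for every $\xi$.

These results rest on the following theorem. Define
$$r(\chi)=\arcsin\frac1{\sqrt\chi}-\frac{\sqrt{\chi-1}}{\chi}=\int_0^{\chi^{-1/2}}\frac{2x^2\,dx}{\sqrt{1-x^2}}\ \ge\ \frac23\chi^{-3/2}. \tag{3}$$

**Theorem 4.** We have $Z(h)\ne0$ whenever $0$ and the numbers $\operatorname{Im}h_v$, $v\in V$, all lie in an interval of length less than $r(\chi)$. For every $\chi>1$, the statement becomes false if $r(\chi)$ is replaced by any larger number.

Optimality in Theorems 1 and 4 is over the class of all ferromagnets. A particular model can do better: on $\mathbb Z^2$, the near-critical zero-field gap found in [BCS] is larger than $r(\chi_\beta)$. We also do not claim that the rate in Theorem 3 is optimal at $t=0$.

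### 1.4 Correlation inequalities

Besides the Griffiths and FKG inequalities, we use the inequalities of Ding, Song and Sun [DSS, Theorem 1.1 and Corollary 1.3]. For every finite ferromagnet, every real field $g$ and every field $h\ge0$,
$$\langle\sigma_v\rangle_{g+h}-\langle\sigma_v\rangle_{g-h}\le2\langle\sigma_v\rangle_h, \tag{4}$$
$$\operatorname{Cov}_g(\sigma_v,\sigma_w)\le\langle\sigma_v\sigma_w\rangle_0. \tag{5}$$

## 2. The zero-free region

We compare the imaginary part of the effective field at a site with its value in the Curie–Weiss model.

### 2.1 The comparison function

Write $r=r(\chi)$ and $p=1-1/\chi$. The map $y\mapsto y-p\tan y$ is increasing and concave on $[0,\arcsin\chi^{-1/2})$, and its image is $[0,r)$. Let $\eta$ be its inverse. Then $\eta$ is convex, $\eta<\pi/2$, and
$$\eta(s)=s+p\tan\eta(s),\qquad\eta(0)=0,\qquad\eta'(0)=\chi .$$
For $0<s<r$ put $q=(\log\tan\eta)'=2\eta'/\sin2\eta$. Differentiating the equation for $\eta$, and using convexity, gives
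$$\eta'=1+q\,(\eta-s),\qquad s\eta'\ge\eta. \tag{6}$$

### 2.2 One edge

If $|\operatorname{Im}u|<\pi/2$ and $J\ge0$, then $\cosh(u\pm J)$ has positive real part. Using principal logarithms, define
$$f_J(u)=\tfrac12\log\cosh(u+J)-\tfrac12\log\cosh(u-J).$$

**Lemma 5.** Let $u=x+iy$ with $0\le y\le b$, where $0<b<\pi/2$. Then $\operatorname{Im}f_J(u)\ge0$ and
$$y\,|f_J'(u)|\le\frac{2b}{\sin2b}\operatorname{Im}f_J(u).$$

*Proof.* Let $Y=\operatorname{Im}f_J(u)$. The function $\arg\cosh(x+iy)=\arctan(\tanh x\tan y)$ is nondecreasing in $x$, so $Y\ge0$. We have
$$f_J'(u)=\frac{\sinh2J}{2\cosh(u+J)\cosh(u-J)}$$
and
$$2\cosh(u+J)\cosh(\bar u-J)=\cosh2x+\cosh(2J+2iy).$$
The left side of the last identity has argument $2Y$, and the right side has imaginary part $\sinh2J\sin2y$. Therefore
$$|f_J'(u)|\sin2y=\sin2Y\le2Y.$$
The claim follows because $y/\sin2y$ is increasing on $(0,\pi/2)$. ∎

### 2.3 The induction

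For $U\subseteq V$, let $Z_U$ be the partition function of the model restricted to $U$, with $Z_\emptyset=1$. For $o\in U$ put $m_{U,o}=\partial_{h_o}Z_U/Z_U$. Let
$$T_U=\{h\in\mathbb C^U:\ 0\le\operatorname{Im}h_v<r\text{ for all }v\}.$$

**Proposition 6.** For every $U\subseteq V$, the function $Z_U$ has no zero on $T_U$. For $o\in U$, we can write $m_{U,o}=\tanh u_{U,o}$ on $T_U$ so that the following hold for $0<s<r$.

(a) If $\operatorname{Im}h\in[0,s]^U$, then $0\le\operatorname{Im}u_{U,o}(h)\le\eta(s)$.

(b) For every real $g$, the function $u(s)=u_{U,o}(g+is\mathbf 1)$ satisfies
$$|u'(s)|\le\frac{\eta'(s)}{\eta(s)}\operatorname{Im}u(s).$$

Since $\tanh$ is conformal on $|\operatorname{Im}u|<\pi/2$, part (a) determines $u_{U,o}$ and makes it holomorphic near each point of $T_U$.

*Proof.* We use induction on $|U|$. The case $U=\emptyset$ is trivial.

**Step 1: a recursion.** This is the telescoping argument behind Weitz's tree recursion [W]. Fix $o\in U$. Write $U'=U\setminus\{o\}=\{v_1,\dots,v_k\}$ and $J_j=J_{ov_j}$, and let $e_j$ be the unit vector at $v_j$.

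For $h\in T_U$, the parts of $Z_U(h)$ with $\sigma_o=\pm1$ are
$$Z^\pm_o=e^{\pm h_o}Z_{U'}\Big(h|_{U'}\pm\sum_jJ_je_j\Big).$$
Both are nonzero by induction. Put
$$h^{(j)}=h|_{U'}+\sum_{l<j}J_le_l-\sum_{l>j}J_le_l,\qquad w_j=u_{U',v_j}(h^{(j)}).$$
The vector $h^{(j)}$ has the same imaginary part as $h|_{U'}$. Moreover,
$$\frac{Z_{U'}(h^{(j)}\pm J_je_j)}{Z_{U'}(h^{(j)})}=\cosh J_j\pm\sinh J_j\tanh w_j=\frac{\cosh(w_j\pm J_j)}{\cosh w_j}.$$
Since $h^{(j)}+J_je_j=h^{(j+1)}-J_{j+1}e_{j+1}$, telescoping gives $Z_o^+/Z_o^-=e^{2u_o}$, where we define
$$u_o(h)=h_o+\sum_jf_{J_j}(w_j). \tag{7}$$

We record three consequences.

- The function $u_o$ is continuous on $T_U$. The difference $u_o-h_o$ does not depend on $h_o$, and it has nonnegative imaginary part by Lemma 5.
- If $\operatorname{Im}u_o(h)<\pi/2$ for some $o$, then $Z_U(h)=Z_o^-(1+e^{2u_o})\ne0$.
- Wherever $Z_U\ne0$, we have $m_{U,o}=\tanh u_o$ for every $o$.

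It therefore suffices to prove (b) and the upper bound in (a) for the functions $u_o$.

At a real field $g$,
$$\partial_vu_o(g)=\frac{\operatorname{Cov}_g(\sigma_o,\sigma_v)}{\operatorname{Var}_g(\sigma_o)},$$
computed in the model on $U$. This derivative does not depend on $g_o$. Choose $g_o$ so that the denominator equals $1$. Then (5), Griffiths' inequality and (1) give
$$\sum_{v\in U}\partial_vu_o(g)\le\chi. \tag{8}$$

**Step 2: constant imaginary part.** Take $h=g+is\mathbf 1$, and regard $u=u_o$ and the $w_j$ as functions of $s$. Let $y=\operatorname{Im}u$. By (7),
$$y-s=\sum_j\operatorname{Im}f_{J_j}(w_j)\ge0.$$
By induction each $w_j$ satisfies (a) and (b). Differentiating (7) and applying Lemma 5 with $b=\eta(s)$, we obtain
$$|u'|\le1+\frac{\eta'}{\eta}\sum_j|f_{J_j}'(w_j)|\operatorname{Im}w_j\le1+\frac{2\eta'}{\sin2\eta}(y-s)=1+q\,(y-s). \tag{9}$$

Since $y'\le|u'|$, this gives $(y-s)'\le(\log\tan\eta)'\,(y-s)$. Hence $(y-s)/\tan\eta$ is nonincreasing on $(0,r)$. As $y(0)=0$, its limit at $0$ is $(y'(0)-1)/\chi$, which is at most $p$ by (8). Consequently
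$$s\le y\le s+p\tan\eta=\eta.$$

By (6), the inequality $1+q\,(y-s)\le\eta'y/\eta$ holds when $y=s$ and when $y=\eta$. It is affine in $y$, so it holds in between. Together with (9), this proves (b).

**Step 3: general imaginary part.** For $0<b<\pi/2$, let $L_b$ be the closure of $\{\tanh u:0\le\operatorname{Im}u\le b\}$. The map $u\mapsto e^{2u}$ sends this strip to a sector of angle $2b<\pi$, and $\tanh u$ is a Möbius function of $e^{2u}$. It follows that $L_b$ is the circular segment bounded by the chord $[-1,1]$ and the arc $\tanh(\mathbb R+ib)$. In particular, $L_b$ is the closed convex hull of that arc.

Fix $s$. We prove (a), for all $o$ at once, by a second induction on the number of sites $v$ with $\operatorname{Im}h_v<s$. Step 2 covers the case where there are none.

Otherwise choose such a site $v$. Replace $h_v$ by a variable $\zeta$ with $0\le\operatorname{Im}\zeta\le s$, keeping the other fields fixed. By Step 1, $u_v=\zeta+\zeta_0$ for a constant $\zeta_0$ with $\operatorname{Im}\zeta_0\ge0$. The second induction hypothesis applies on the line $\operatorname{Im}\zeta=s$, so
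$$b:=s+\operatorname{Im}\zeta_0\le\eta(s).$$
Thus $Z_U\ne0$ and $m_{U,v}\in L_b$ throughout the strip of values of $\zeta$. On the line $\operatorname{Im}\zeta=s$, the point $m_{U,v}$ traces the arc of $L_b$.

For any $o\in U$, splitting according to $\sigma_v$ gives
$$m_{U,o}=\sum_\pm\frac{1\pm m_{U,v}}2\cdot\frac{\partial_{h_o}Z_v^\pm}{Z_v^\pm}.$$
The last ratios do not depend on $\zeta$, so $m_{U,o}$ is a fixed affine function of $m_{U,v}$. By the second induction hypothesis, this affine function maps the arc of $L_b$ into the closed convex set $L_{\eta(s)}$. It therefore maps all of $L_b$ into $L_{\eta(s)}$.

It follows that $\operatorname{Im}u_o\in[0,\eta(s)]+\pi\mathbb Z$ throughout the strip. On the upper edge, $\operatorname{Im}u_o\in[0,\eta(s)]$. By continuity the same holds throughout the strip, which proves (a). ∎

### 2.4 Proof of the zero-free assertion of Theorem 4

Bochner's tube theorem [H, Theorem 2.5.10] states that if $\Omega\subseteq\mathbb R^V$ is open and connected, then every holomorphic function on $\mathbb R^V+i\Omega$ extends holomorphically to $\mathbb R^V+i\operatorname{conv}\Omega$. Take
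$$\Omega=(0,r)^V\cup(-r,0)^V\cup\{\theta:\|\theta\|_1<\pi/2\}.$$

Over the first two sets, $Z\ne0$ by Proposition 6 and complex conjugation. Over the third, every term of $Z$ has positive real part. So $1/Z$ extends to the tube over $\operatorname{conv}\Omega$. The product of this extension with $Z$ is identically $1$, so $Z$ has no zero there.

Finally, $\operatorname{conv}\Omega$ contains $(-(1-\alpha)r,\alpha r)^V$ for every $\alpha\in(0,1)$. These cubes contain all the imaginary parts allowed in the theorem. ∎

Optimality is proved in Section 5.

## 3. Proof of Theorem 1, parts 1 and 2

The passage from a zero-free strip to normal approximation follows [MS, EF]. We give a short version with explicit constants.

Normalise $\|a\|_\infty=1$. Put $\rho=r$ if $a\ge0$, and $\rho=r/4$ otherwise. Let $\Delta=\rho B$.

**Lemma 7.** For all $k\ge3$, $|\kappa_k|\le k!\,B^2\rho^{2-k}$. In particular, if $a\ge0$, then
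$$|\kappa_3|\le9\chi^{3/2}B^2. \tag{10}$$

*Proof.* Let $K(z)=\log\mathbb Ee^{zX}=\log\big(Z(g+za)/Z(g)\big)$. By Theorem 4, $K$ is holomorphic for $|\operatorname{Im}z|<r$ if $a\ge0$, and for $|\operatorname{Im}z|<r/2$ in general. We claim that
$$\operatorname{Im}K'(z)\ge0\qquad\text{for }0\le\operatorname{Im}z<\rho. \tag{11}$$
If $a\ge0$, this follows from Proposition 6(a), since $K'(z)=\sum_va_vm_{V,v}(g+za)$.

For general $a$ we use the reflection argument of [MS, EF]. Fix $0<s<r/4$. On the strip $0\le y\le s$, consider the harmonic function
$$H(x+iy)=\operatorname{Re}K(x+iy)-\operatorname{Re}K(x+i(2s-y)).$$
It vanishes for $y=s$. It is nonnegative for $y=0$, because $|\mathbb Ee^{zX}|\le\mathbb Ee^{X\operatorname{Re}z}$. It tends to zero uniformly as $x\to\pm\infty$, because the largest or smallest atom of $X$ then dominates. By the minimum principle, $H\ge0$. Hence
$$0\ge\partial_yH(x+is)=-2\operatorname{Im}K'(x+is),$$
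which proves (11).

Now apply Rogosinski's classical argument for typically real functions. For $0<t<\rho$ and $j\ge1$,
$$\frac{\kappa_{j+1}}{j!}t^j=\frac2\pi\int_0^\pi\operatorname{Im}K'(te^{i\theta})\sin j\theta\,d\theta .$$
By (11) and $|\sin j\theta|\le j\sin\theta$, the absolute value is at most $j\kappa_2t$. Let $t\uparrow\rho$ and use $j\cdot j!\le(j+1)!$. Inequality (10) follows from (3). ∎

For real $|t|\le\Delta/3$, the cumulant series gives $\mathbb Ee^{itW}=e^{-t^2/2+R(t)}$, where
$$|R(t)|\le\sum_{k\ge3}|t|^k\Delta^{2-k}\le\frac{3|t|^3}{2\Delta},\qquad|\operatorname{Re}R(t)|\le t^2\sum_{j\ge1}9^{-j}=\frac{t^2}8. \tag{12}$$
Only even cumulants contribute to the real part.

**Proof of part 1.** We use $|e^R-1|\le|R|e^{|\operatorname{Re}R|}$ and Esseen's smoothing inequality [F, XVI.3] with cutoff $T=\Delta/3$:
$$\begin{aligned}
d_K(X)&\le\frac1\pi\int_{-T}^{T}\frac{|\mathbb Ee^{itW}-e^{-t^2/2}|}{|t|}\,dt+\frac{24}{\pi\sqrt{2\pi}\,T}\\
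&\le\frac1\Delta\Big(\frac3{2\pi}\int_{\mathbb R}t^2e^{-3t^2/8}\,dt+\frac{72}{\pi\sqrt{2\pi}}\Big)\le\frac{1.85+9.15}{\Delta}=\frac{11}\Delta.
\end{aligned}$$
By (3), $1/\Delta\le\frac32\varepsilon$ if $a\ge0$, and $1/\Delta\le6\varepsilon$ in general. ∎

**Proof of part 2.** We use Cramér's tilting. Let $L(x)=\log\mathbb Ee^{xW}$. If $c$ is small and $(1+x^3)\varepsilon\le c$, then $\max(1,x)\le\Delta/3$. Lemma 7 gives
$$L(x)=x^2/2+O(x^3\varepsilon),\qquad L'(x)=x+O(x^2\varepsilon),\qquad L''(x)=1+O(x\varepsilon).$$

The measure $\mathbb P_x$ obtained by tilting with $e^{xW}$ is a ferromagnet with the same couplings, so part 1 applies to it. Hence, under $\mathbb P_x$, the variable $W-x$ is within Kolmogorov distance $O((1+x^2)\varepsilon)$ of the standard Gaussian. The function $w\mapsto e^{-xw}\mathbf 1_{w>0}$ has total variation at most $2$. Therefore
$$\begin{aligned}
\mathbb P(W>x)&=e^{L(x)-x^2}\,\mathbb E_x\big[e^{-x(W-x)}\mathbf 1_{W>x}\big]\\
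&=e^{L(x)-x^2}\Big(e^{x^2/2}(1-\Phi(x))+O\big((1+x^2)\varepsilon\big)\Big).
\end{aligned}$$
Since $(1+x)e^{x^2/2}(1-\Phi(x))$ is bounded away from zero for $x\ge0$, the relative error bound follows.

The Wasserstein distance equals $\int|\mathbb P(W\le x)-\Phi(x)|\,dx$. It is at most $2$, so we may assume $\varepsilon\le c/2$. For $|x|\le(c/2\varepsilon)^{1/3}$, apply the relative error bound to $W$ and $-W$. For larger $|x|$, use $\mathbb P(|W|\ge|x|)\le Ce^{-|x|}$, which follows from $L(\pm1)\le C$. Both ranges contribute $O(\varepsilon)$. ∎

We need two further consequences of Lemma 7. Put $\lambda=\kappa_3/B^3$, so that $|\lambda|\le6/\Delta$. For $|t|\le\Delta/3$ we have $|R(t)-\lambda(it)^3/6|\le\frac32t^4\Delta^{-2}$. Using (12) and $|e^R-1-R|\le\frac12|R|^2e^{|\operatorname{Re}R|}$, we obtain in this range
$$\Big|\mathbb Ee^{itW}-e^{-t^2/2}\Big(1+\frac\lambda6(it)^3\Big)\Big|\le2\Delta^{-2}(t^4+t^6)e^{-3t^2/8}. \tag{13}$$

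Next fix a smooth, nonzero function $w\ge0$ supported in $(0,1)$, and let $\psi(x)=\int w(t)\sin(tx)\,dt$. This is an odd Schwartz function, so $|\mathbb E\psi(W)|\le\|\psi'\|_1\,d_K(X)$. Integrating the imaginary part in (13) against $w$ gives, with absolute constants,
$$d_K(X)\ge c|\lambda|-C\Delta^{-2}\qquad\text{if }\Delta\ge3. \tag{14}$$

## 4. Proof of Theorem 2

In this section $N=|\Lambda|$, and constants depend only on $D$.

**Lemma 8.** Under the hypothesis of Theorem 2, $B^2\ge cN$, and $|\mathbb Ee^{isS_\Lambda}|\le2e^{-cN\sin^2s}$ for all real $s$.

*Proof.* Conditioning on the spins outside $\Lambda$ preserves the hypothesis, and both bounds follow from their conditional versions. So we may assume $\Lambda=V$.

We use the Hubbard–Stratonovich decoupling. The matrix $Q=J+(D+1)I$ has spectrum in $[1,2D+1]$. Let $\gamma$ be an independent centred Gaussian vector with covariance $Q$, and put $\phi=Q\sigma+\gamma$. In the joint density of $(\sigma,\phi)$ the spin–spin interaction cancels. Given $\phi$, the spins are therefore independent, with fields $g_v+\phi_v$.

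The conditional variance of $\sigma_v$ is at least $\tau_v:=\cosh^{-2}(2D+1+|\gamma_v|)$. Hence $B^2\ge\sum_v\mathbb E\tau_v\ge cN$.

A $\pm1$ variable with variance $\tau$ has characteristic function of modulus $(1-\tau\sin^2s)^{1/2}$. Thus
$$|\mathbb Ee^{isS_\Lambda}|\le\mathbb E\exp\Big(-\tfrac12\sin^2s\sum_v\tau_v\Big).$$
By the chi-square Chernoff bound, $\|\gamma\|_2^2\le4(2D+1)N$ outside an event of probability at most $e^{-N/2}$. When this inequality holds, at least half of the sites have $\gamma_v^2\le8(2D+1)$, so $\sum_v\tau_v\ge cN$. The second bound follows. ∎

Put $\delta=\chi^3/N$. By Lemma 8 and (3), $\Delta^{-2}\le C\delta$. Also $B^{-1}\le\frac\pi2\Delta^{-1}$. If $\Delta<1$, then $d_K(X)$ and the claimed leading term are both $O(\Delta^{-2})$. So assume $\Delta\ge1$.

Let $\omega$ be uniform on $[-1,1]$ and independent of $X$. Let $\widetilde F$ be the distribution function of $W+\omega/B$. The function
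$$G(x)=\Phi(x)+\frac\lambda6(1-x^2)\varphi(x)$$
has Fourier–Stieltjes transform $\widehat G(t)=e^{-t^2/2}(1+\lambda(it)^3/6)$. By Fourier inversion,
$$\|\widetilde F-G\|_\infty\le\frac1{2\pi}\int_{\mathbb R}\Big|\mathbb Ee^{itW}\,\frac{\sin(t/B)}{t/B}-\widehat G(t)\Big|\frac{dt}{|t|}.$$

By (12) and (13), the range $|t|\le\Delta/3$ contributes $O(\Delta^{-2}+B^{-2})$. On the remaining range, $\widehat G$ contributes $O(\Delta^{-2})$. For the other term, substitute $t=Bs$ and use Lemma 8. Its contribution is at most
$$C\int_{r/3}^\infty e^{-cN\sin^2s}\,\frac{|\sin s|}{s^2}\,ds\le\frac CN\Big(\frac9{r^2}+\sum_{j\ge1}\frac1{j^2}\Big)\le C\delta.$$
Here we split the integral into periods and used $\int_0^\pi e^{-cN\sin^2s}\sin s\,ds\le C/N$. Thus $\|\widetilde F-G\|_\infty\le C\delta$.

The variable $X$ takes values in $N+2\mathbb Z$. For $k$ in this lattice, put $z_k=(k+1-\mathbb EX)/B$. On the interval $[z_k-1/B,z_k+1/B)$, the distribution function of $W$ is constant and equals $\widetilde F(z_k)$. These intervals cover $\mathbb R$. Since $\Phi(z\pm1/B)=\Phi(z)\pm\varphi(z)/B+O(B^{-2})$, we obtain
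$$d_K(X)=\sup_k\Psi(z_k)+O(\delta),\qquad\Psi(z)=\varphi(z)\Big(\frac1B+\frac{|\lambda|}6|1-z^2|\Big).$$

The function $\Psi$ is largest at $0$, because $|1-z^2|e^{-z^2/2}\le1$. Its Lipschitz constant is $O(1/\Delta)$, and some $z_k$ lies within $1/B$ of $0$. Hence $d_K(X)=\Psi(0)+O(\delta)$, which is the theorem. ∎

## 5. Optimality in Theorems 1 and 4

Fix $\chi>1$ and $p=1-1/\chi$. Take the Curie–Weiss model on $n$ sites, with $J_{vw}=p/n$ for $v\ne w$.

This model satisfies (1). Indeed, $0\le f_J'\le J$ on the real axis. Differentiating (7) and using induction on $|U|$ gives
$$\sum_v\partial_vu_{U,o}(g)\le1+p\chi=\chi$$
for all real $g$. For $U=V$ and $g=0$, the left side is $\sum_v\langle\sigma_o\sigma_v\rangle_0$.

Let $P_n(z)=n^{-1}\log\big(Z(z\mathbf 1)/Z(0)\big)$. It is classical that $P_n$ converges on the real axis, and that the derivative $m(z)$ of its limit is the unique solution of $m=\tanh(z+pm)$ [FV, Chapter 2].

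Suppose that $Z(z\mathbf 1)\ne0$ on the strip $|\operatorname{Im}z|<r'$ for infinitely many $n$. Since $P_n(0)=0$ and $\operatorname{Re}P_n(z)\le|\operatorname{Re}z|$, these $P_n$ form a normal family. By Vitali's theorem they converge locally uniformly on the strip, together with all derivatives. In particular, $m$ extends holomorphically to the strip.

**Optimality in Theorem 4.** Suppose $r'>r$. The solution of $m=\tanh(z+pm)$ with $m(0)=0$ is locally unique. Hence $m(is)=i\tan\eta(s)$ for small $s$, and by analyticity for all $0\le s<r$. But
$$\eta'(s)=\big(1-p\sec^2\eta(s)\big)^{-1}\to\infty\qquad\text{as }s\uparrow r.$$
This contradicts holomorphy at $ir$. So for every $r'>r$ and all large $n$, $Z(z\mathbf 1)$ has a zero with $|\operatorname{Im}z|<r'$. ∎

**Proof of Theorem 1, part 3.** By the zero-free assertion of Theorem 4, the convergence above holds with $r'=r$ along all $n$. So at a constant real field $t$, the cumulants of $S_V$ satisfy $\kappa_k/n\to m^{(k-1)}(t)$.

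From $t=\operatorname{artanh}m-pm$ we get $m'>0$ and
$$\frac{|m''|}{m'}=\frac{2|m|}{(\chi^{-1}+pm^2)^2}.$$
Choose $t$ so that $m=(3\chi)^{-1/2}$. The ratio is then at least $\frac{3\sqrt3}8\chi^{3/2}$. Since $B$ is of order $\sqrt n$, we have $\varepsilon\to0$, and Theorem 2 gives
$$\lim_{n\to\infty}B\,d_K(S_V)\ge\frac{\sqrt3}{16\sqrt{2\pi}}\,\chi^{3/2}>\frac{\chi^{3/2}}{24}.\qquad∎$$

## 6. Proof of Theorem 3

Constants in this section depend only on $d\ge5$. We use three known facts about the zero-field model.

- The infrared bound [FSS, S]: $\langle\sigma_0\sigma_x\rangle_{\beta_c}\le C(1+|x|)^{2-d}$.
- The one-arm bound [EGPS, Theorem 1.2]: at $\beta_c$, in $[-k,k]^d$ with plus boundary condition, $\langle\sigma_0\rangle\le C/k$.
- The map $\beta\mapsto\chi_\beta$ increases continuously from $1$ to $\infty$ on $[0,\beta_c)$ [A, ABF].

By Griffiths' inequality, the first two bounds hold for all $\beta\le\beta_c$. In particular, (1) holds on $\Lambda_n$ with $\chi=C\ell^2$.

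Write $\langle\cdot\rangle^\xi_t$ for the measure in the theorem, and let $\mu(t)=\langle S\rangle^\xi_t$. Then $\mu'=\operatorname{Var}S$ and $\mu''=\kappa_3$. By (5) and (10),
$$\mu'\le Cn^d\ell^2,\qquad|(\log\mu')'|\le C\ell^3. \tag{15}$$

**Step 1: the infinite-volume magnetisation.** Let $M(t)$ be the magnetisation of the infinite-volume plus state at coupling $\beta$ and field $t>0$. We claim that
$$M(t)\le Ct^{1/3}\quad(t>0),\qquad M(t)\ge e^{-9}t^{1/3}\quad(\ell^{-3}\le t\le1). \tag{16}$$
Bounds of this kind are due to [AF, ABF]. Here is a short derivation.

For the upper bound, assume $t\le1$ and compare with $[-k,k]^d$ under plus boundary condition. The one-arm bound, (5) and the infrared bound give $M(t)\le C/k+Ck^2t$. Take $k=\lceil t^{-1/3}\rceil$.

For the lower bound, note that $1\le t^{-2/3}\le\chi_\beta$. Choose $\beta'\le\beta$ with $\chi_{\beta'}=t^{-2/3}$. Consider a box with free boundary condition at coupling $\beta'$. By (10), for constant fields in $[0,t]$, the variance of its magnetisation is at least $e^{-9}$ times the zero-field value. Integrate over the field and let the box grow. Griffiths' inequality then gives $M(t)\ge e^{-9}t\chi_{\beta'}=e^{-9}t^{1/3}$.

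**Step 2: the variance at $t=0$.** For $t>0$, FKG and (4) give
$$\langle\sigma_x\rangle^\xi_t\ge\langle\sigma_x\rangle^-_t\ge\langle\sigma_x\rangle^+_t-2\langle\sigma_x\rangle^+_0\ge M(t)-2\langle\sigma_x\rangle^+_0 .$$
Also $\langle\sigma_x\rangle_0^\xi\le\langle\sigma_x\rangle_0^+$. For $\|x\|_\infty\le n/4$, the one-arm bound gives $\langle\sigma_x\rangle^+_0\le C/n\le C/\ell$.

Take $t=\alpha\ell^{-3}$ with $1\le\alpha\le\ell^3$. For these sites, (16) yields
$$\langle\sigma_x\rangle^\xi_t-\langle\sigma_x\rangle^\xi_0\ge(e^{-9}\alpha^{1/3}-C)/\ell.$$
At all other sites the difference is nonnegative by FKG.

Fix $\alpha=\alpha(d)$ so that the numerator is at least $1$. If $\ell^3\ge\alpha$, then $\mu(t)-\mu(0)\ge cn^d/\ell$. On the other hand, (15) gives $\mu(t)-\mu(0)\le\alpha\ell^{-3}e^{C\alpha}\mu'(0)$. Hence
$$\mu'(0)\ge c_1n^d\ell^2. \tag{17}$$
If $\ell^3<\alpha$, then (17) follows from Lemma 8 with $D=2d\beta_c$, after decreasing $c_1$.

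**Step 3: a field with a large third cumulant.** By (4), Griffiths' inequality and (16),
$$\mu(t)-\mu(0)\le2n^dM(t/2)\le C_1n^dt^{1/3}\qquad(t>0). \tag{18}$$
Fix $A$ with $c_1A/e>C_1A^{1/3}$. Suppose that $|\mu''|\le A^{-1}\ell^3\mu'$ throughout $[0,A\ell^{-3}]$. Then (17) gives
$$\mu(A\ell^{-3})-\mu(0)\ge\frac{c_1A\,n^d}{e\,\ell},$$
which contradicts (18). So at some $t_*\in[0,A\ell^{-3}]$ we have $|\kappa_3|\ge A^{-1}\ell^3B^2$.

**Step 4: conclusion.** By (15) and (17), $\operatorname{Var}S$ is of order $n^d\ell^2$ throughout $|t|\le A\ell^{-3}$. Theorem 1 gives
$$d_K(S)\le C\ell^3/B\le C\ell^2n^{-d/2}.$$
At $t_*$ we have $|\lambda|\ge c\,\ell^2n^{-d/2}$, while $\Delta^{-1}\le C\ell^2n^{-d/2}\le Cn^{-1/2}$. For $n\ge n_0$, inequality (14) gives the matching lower bound. ∎
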